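\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\sd}{sd}
\newcommand{\smod}{\operatorname{\underline{mod}}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
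\newtheorem{corollary}[subsection]{Corollary}

\title[Higher $n$-angulations from arbitrary algebras]{Higher $n$-angulations from arbitrary finite dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic zero, every finite dimensional algebra is the endomorphism algebra of an object in an algebraic $n$-angulated category with finitely many indecomposables, for infinitely many $n$. In fact, it is an idempotent subalgebra of a fractionally Calabi--Yau algebra, and of a $d$-representation finite algebra of global dimension $d$. We also obtain, in every characteristic, $d$-representation finite algebras whose quivers have oriented cycles.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BJT}, Bergh, Jasso and Thaule considered a commutative local ring $R$ whose maximal ideal is principal with square zero. Building on \cite{MSS}, they constructed $n$-angulations, in the sense of Geiss, Keller and Oppermann \cite{GKO}, on the category of finitely generated free $R$-modules. This category has one indecomposable object, with endomorphism ring $R$. Let us call an $n$-angulated category over a field \emph{finite} if it is Hom-finite, idempotent complete, and has finitely many indecomposables. Which algebras can take the place of $R$, as endomorphism algebras in finite $n$-angulated categories? For $n=3$ the choice is very limited, since finite triangulated categories are governed by Dynkin diagrams \cite{A1,XZ}.

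For larger $n$, the main source of finite $n$-angulated categories is the class of $d$-representation finite algebras of Iyama and Oppermann \cite{IO1,IO2}, where $d=n-2$. These are the algebras of global dimension at most $d$ which have a $d$-cluster tilting module, and they are regarded as higher analogues of Dynkin quivers. They are twisted fractionally Calabi--Yau \cite{HI}, a property which Chan, Darp\"o, Iyama and Marczinzik translated into twisted periodicity of the trivial extension \cite{CDIM1}. Jasso and Muro showed that finite algebraic $n$-angulated categories correspond to twisted $n$-periodic algebras \cite{JM}. These results relate several classes of algebras to each other, but leave open how large the classes are. For instance, Herschend, Iyama and Oppermann asked whether the quiver of a $d$-hereditary algebra is always acyclic \cite{HIO}. Tomonaga found a representation infinite counterexample \cite{T}; we know of no earlier representation finite one.

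We prove here that in characteristic zero there is no restriction at all. Let $B$ be \emph{any} finite dimensional algebra over an algebraically closed field of characteristic zero. Then $B\cong eAe$ for an idempotent $e$ in a fractionally Calabi--Yau algebra $A$, which can be taken to be $d$-representation finite. Moreover, $B$ is the endomorphism algebra of an object in a finite algebraic $n$-angulated category, for infinitely many $n$ (Theorem \ref{thm:main}). In particular, every finite dimensional local algebra is the endomorphism algebra of an indecomposable object in such a category. Thus a list of the $d$-representation finite algebras for all $d$, in the spirit of Gabriel's theorem, would have to exhibit every finite dimensional algebra. In positive characteristic we do not prove the general statement. There the method covers the local algebras with radical square zero, which is enough to produce oriented cycles.

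Two earlier embedding theorems are close in spirit. Auslander \cite{Au} and Dlab and Ringel \cite{DR} showed that every algebra is an idempotent subalgebra of a quasi-hereditary one; this is our first step. Orlov \cite{O} embedded every category with a full exceptional sequence in the derived category of a smooth projective variety, one object at a time. We replace the variety by a fractionally Calabi--Yau algebra (Theorem \ref{thm:completable}). The embedding is built from finite simplicial complexes and tubular algebras, and its orthogonal complement is controlled by means of the twist functors of Broomhead, Pauksztello and Ploog \cite{BPP}. To return from derived categories to algebras we use replicated algebras. Their tilting modules were related to cluster tilting objects in \cite{ABST}, and their connection with the fractionally Calabi--Yau property and higher Auslander--Reiten theory is taken from \cite{CDIM1,CDIM2,X}.

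Section \ref{sec:pre} collects the tools we need. In Section \ref{sec:posets} we embed exceptional sequences in derived categories of twisted posets, and in Section \ref{sec:cy} we pass to fractionally Calabi--Yau algebras. The main theorem is proved in Section \ref{sec:main}, and Section \ref{sec:further} contains consequences and examples.

\section{Preliminaries}\label{sec:pre}

Let $k$ be an algebraically closed field. Algebras and modules are finite dimensional, $D=\Hom_k(-,k)$, and $\D(A)$ is the bounded derived category of right $A$-modules. All triangulated categories carry their natural dg enhancements, and functors between them are induced by dg bimodules. We write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$. A \emph{corner} of $A$ is the endomorphism algebra of a projective $A$-module; it has the form $eAe$ after $A$ is replaced by a Morita equivalent algebra. An algebra is \emph{directed} if its quiver has no oriented cycles.

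\begin{definition}
An algebra $A$ is \emph{fractionally Calabi--Yau} if it has finite global dimension and, for some $\ell\ge1$ and some $m$, the $\ell$th derived tensor power of $DA$ is isomorphic to $A[m]$ in the derived category of bimodules.
\end{definition}

In this case $m\ge0$, and the Serre functor $\nu=-\otimes^{\mathbf L}_ADA$ satisfies $\nu^\ell\cong[m]$. The pair $(\ell,m)$ may be replaced by any positive multiple. The property is preserved by tensor products, and by derived equivalences \cite{Ri}. It holds for the path algebra $H_r$ of the linearly oriented quiver of type $A_r$, with $(\ell,m)=(r+1,r-1)$. It therefore holds for the incidence algebra of the lattice $2^V$ of subsets of a finite set $V$, which is a tensor power of $H_2$.

\begin{lemma}\label{lem:skew}
Suppose that $k$ has characteristic zero, and that a finite group $G$ acts on a fractionally Calabi--Yau algebra $A$ with center $k$. Then $A\rtimes G$ is fractionally Calabi--Yau.
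\end{lemma}

\begin{proof}
The only cohomology of the $\ell$th derived tensor power of $DA$ is the bimodule $A$, with its action of $G$ twisted by a character. Replacing $\ell$ by $\ell|G|$ makes the character trivial. The functor $M\mapsto M\rtimes G$ from equivariant $A$-bimodules to $A\rtimes G$-bimodules is exact, respects derived tensor products, and takes $DA$ to $D(A\rtimes G)$. Finally, the global dimension stays finite since $|G|$ is invertible.
\end{proof}

An object $E$ is \emph{exceptional} if $\Hom^*(E,E)=k$. A sequence $E_1,\dots,E_s$ of such objects is \emph{exceptional} if $\Hom^*(E_j,E_i)=0$ for $j>i$, and \emph{full} if it generates the category. We write $\langle\M,\N\rangle$ for a semiorthogonal decomposition with $\Hom(\N,\M)=0$. An object $T$ is \emph{silting} if it generates the category as a thick subcategory and $\Hom(T,T[i])=0$ for $i>0$.

\begin{remark}\label{rem:facts}
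We use the following standard facts.

(1) A subsequence of a full exceptional sequence can be continued to a full exceptional sequence, by mutating the other terms \cite{Bo}.

(2) If $E_1,\dots,E_s$ is a full exceptional sequence in $\D(C)$, then
\[
\D(A\otimes C)=\langle\D(A)\boxtimes E_1,\dots,\D(A)\boxtimes E_s\rangle,
\]
and morphisms between external products are given by the K\"unneth formula.

(3) Let $\A$ have a full exceptional sequence and let $X\in\A$. The \emph{one-point extension} $\A[X]$ is generated by $\A$ and an exceptional object $E$ with $\Hom^*(E,\A)=0$ and $\RHom(-,E)|_\A\cong\RHom(-,X)$. It is the gluing of $\A$ and $\D(k)$ along $X$, so these properties determine it up to an equivalence fixing $\A$; see \cite[Section 3]{O}. Shifting $X$ does not change it. Every category with a full exceptional sequence is an iterated one-point extension of $\D(k)$.

(4) Suppose that $\Hom^*$ is finite dimensional on $\langle\M,\N\rangle$, and that $M\in\M$ and $N\in\N$ are silting. Then $M\oplus N[j]$ is silting for $j\gg0$. In particular, a category with a full exceptional sequence has a silting object.
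\end{remark}

Finally, let $A$ have finite global dimension and let $\ell\ge3$. An \emph{exceptional cycle} in $\D(A)$ is a family of exceptional objects $X_i$, $i\in\Z/\ell$, such that $\nu X_i$ is a shift of $X_{i+1}$, and $\Hom^*(X_i,X_j)=0$ unless $j\in\{i,i+1\}$. By \cite[Section 4]{BPP}, such a cycle defines an autoequivalence $T$ of $\D(A)$ with triangles
\begin{equation}\label{eq:twist}
\bigoplus_{i\in\Z/\ell}\Hom^*(X_i,Y)\otimes X_i\longrightarrow Y\longrightarrow TY\longrightarrow
\end{equation}
for all $Y$.

\section{Twisted posets}\label{sec:posets}

In this section $k$ has characteristic zero. Our aim is to realize an arbitrary exceptional sequence over a twisted incidence algebra.

\begin{notation}
(1) Fix a transcendence basis of $k$ over $\Q$. Let $L\subseteq k^\times$ be the free abelian group it generates, and put $F=\Q(L)$. Thus $F$ is the fraction field of the group ring $\Q[L]$, and $k$ is algebraic over $F$.

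(2) A \emph{twisted poset} $(P,c)$ is a finite poset with a normalized $2$-cocycle $c$ taking values in $L$. It defines a category $\widetilde P$, whose morphisms from $u$ to $v\ge u$ are the symbols $\lambda x_{uv}$ with $\lambda\in L$, and where $x_{vw}x_{uv}=c(u,v,w)x_{uw}$. The same rule defines the twisted incidence algebra $k^cP$, with basis the $x_{uv}$.

(3) Let $\D(P,c)$ be the bounded derived category of covariant representations of $k^cP$, and $\D_F(P,c)$ its analogue over $F$. The projective representation $U_u$ is supported on $\{v\ge u\}$, and $\Hom^*(U_u,X)=H^*X(u)$. For a functor $f$ we write $f^*$ for restriction and $f_!$ for derived induction.
\end{notation}

If $P$ is upward closed in $P'$, then extension by zero preserves the projectives $U_u$. It identifies $\D(P,c)$ with a full subcategory of $\D(P',c')$, and its right adjoint is restriction.

\begin{definition}
An \emph{exceptional lift} of $X\in\D(P,c)$ consists of a twisted poset $(P',c')$ containing $(P,c)$ as an upward closed subset, and an exceptional object $E\in\D(P',c')$ such that
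\[
\Hom^*(E,\D(P,c))=0,\qquad E|_P\cong X,\qquad \dim H^*E(w)=1\text{ for some }w\in P'\setminus P.
\]
\end{definition}

In this situation $\D(P,c)$ and $E$ generate a copy of $\D(P,c)[X]$. We shall show that exceptional lifts always exist, starting with two topological lemmas.

Let $\J$ be a finite category whose only endomorphisms and isomorphisms are identities. Its subdivision $\sd\J$ is the poset of chains $x_0\to\dots\to x_j$ of non-identity morphisms, $j\geq 0$, ordered by the face relation. Let $g\colon\sd\J\to\J$ send a chain to its last object. The following is well known.

\begin{lemma}\label{lem:sd}
The counit $g_!g^*Z\to Z$ is an isomorphism for every complex $Z$ of representations of $\J$. Hence $g^*$ is fully faithful on derived categories. The same holds for $g^*\colon\D(P,c)\to\D(\sd P,g^*c)$.
\end{lemma}

\begin{proof}
The value of $g_!g^*Z$ at $x$ is the homotopy colimit of $g^*Z$ over the comma category $g/x$. The inclusion of the fiber $g^{-1}(x)$ in $g/x$ has a left adjoint, which appends the given morphism to the chain unless it is an identity. The inclusion is therefore homotopy cofinal. The fiber has a least element, and $g^*Z$ is constant on it with value $Z(x)$. This proves the first claim. In the twisted case the computation at $x$ only involves $\{u\le x\}$, where $c$ is a coboundary.
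\end{proof}

\begin{lemma}\label{lem:spaces}
Let $C$ be a finite poset and $Z$ a bounded complex of representations of $C$ over $\Q$. There are nonempty finite simplicial complexes $Y_\sigma$, $\sigma\in C$, with $Y_\sigma\supseteq Y_{\sigma'}$ for $\sigma\le\sigma'$, such that the complex of reduced cochains $\sigma\mapsto\widetilde C^*(Y_\sigma;\Q)$ is isomorphic to a shift of $Z$ in the derived category.
\end{lemma}

\begin{proof}
By duality, it is enough to realize a shift of $Z$ by the reduced \emph{chains} on an \emph{increasing} family. Represent $Z$ by a complex of projectives in homological degrees $t,\dots,t+b$, and shift it so that $t\ge b+2$. Then $Z$ is built by attaching the indecomposable summands of its terms one at a time, in order of increasing degree. We copy this process, starting with the family in which every $Y_\sigma$ is a point, and keeping all the $Y_\sigma$ $(t-1)$-connected.

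Suppose that $Y$ realizes the part $Z'$ built so far. The next step is the cone of a map $U_\sigma[j]\to Z'$ with $t-1\le j\le2t-2$. This map is a class $z\in H_j(Z'(\sigma))=\widetilde H_j(Y_\sigma;\Q)$. By the rational Hurewicz theorem \cite{KK}, some multiple $az$ with $a\neq0$ is represented by a simplicial map from a triangulated $j$-sphere to $Y_\sigma$. Form its simplicial mapping cone using new vertices, and add the new simplices to $Y_{\sigma'}$ for every $\sigma'\ge\sigma$. The chain complex of the new family is the cone of $az$, which is isomorphic to the cone of $z$. We have attached a cell of dimension at least $t$, so the connectivity is preserved.
\end{proof}

We first construct exceptional lifts over $F$.

\begin{lemma}\label{lem:liftF}
Every $X\in\D_F(P,c)$ has an exceptional lift over $F$.
\end{lemma}

\begin{proof}
We may shift $X$ freely. The proof has three steps.

\emph{Step 1: $X$ is induced from a rational complex on an untwisted poset.} Write $X$ as a complex $X^0\to\dots\to X^b$ of direct sums of projectives $U_u$. Multiplying the differential by a common denominator gives an isomorphic complex, whose matrix entries are $\Q$-linear combinations of morphisms from a finite set $\Sigma$ of morphisms of $\widetilde P$.

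Let $\J$ have the objects $(i,u)$ with $0\le i\le b$ and $u\in P$. Its non-identity morphisms $(j,u)\to(i,v)$, for $j>i$, are the morphisms $u\to v$ of $\widetilde P$ which are composites of $j-i$ elements of $\Sigma$. Replace each summand $U_u$ of $X^i$ by the projective representation of $\J$ at $(i,u)$, and keep the matrices. Since $\J\to\widetilde P$ is faithful and $\Q[L]\to F$ is injective, the differential still squares to zero. We obtain a complex $Z_0$ over $\Q$ which induces $X$. Put $C=\sd\J$ and $Z=g^*Z_0$, and let $f\colon C\to\widetilde P$ be the composite functor. Lemma \ref{lem:sd} gives $f_!(Z\otimes F)\cong X$.

\emph{Step 2: $Z$ extends to an exceptional object.} Choose complexes $Y_\sigma$ as in Lemma \ref{lem:spaces}, with vertices in a finite set $V$. We regard them as subsets of $2^V$ containing the empty face. Let
\[
C'=C\sqcup(2^V)^{\mathrm{op}},\qquad\text{where }\sigma<\tau\text{ if and only if }\tau\in Y_\sigma .
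\]
This is a poset in which $C$ is downward closed. For $x\in C'$, put $Y_x=\{\tau\in 2^V\mid x\le\tau\text{ in }C'\}$ and $E_0(x)=\widetilde C^*(Y_x;F)$. Then $E_0|_C$ is a shift of $Z\otimes F$.

For $x\in2^V$, the complex $Y_x$ is the full simplex on $x$. Hence the restriction of $E_0$ to $(2^V)^{\mathrm{op}}$ is a shift of the simple representation at $\emptyset$, and is exceptional. The terms of $E_0$ are sums of indecomposable injectives belonging to elements of $2^V$. Therefore $\RHom(-,E_0)$ can be computed after restriction to $(2^V)^{\mathrm{op}}$, and $E_0$ is exceptional.

\emph{Step 3: gluing.} Form a category with objects $C'\sqcup P$ which contains $\widetilde P$ and $\widetilde{C'}$ (for the trivial cocycle) as full subcategories. Its only further morphisms go from $\sigma\in C$ to $v\in P$, and are the morphisms $f(\sigma)\to v$ in $\widetilde P$. Composition is defined by means of $f$; this makes sense because $C$ is downward closed in $C'$. Each nonempty set of morphisms is an $L$-torsor, so this is the category of a twisted poset $(P',c')$, in which $P$ is upward closed.

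Let $\iota\colon C'\to P'$ be the inclusion, and put $E=\iota_!E_0$. Since $\iota_!$ is fully faithful, $E$ is exceptional and $E|_{C'}\cong E_0$. In particular $\dim H^*E(\emptyset)=1$. As $E$ is built from the $U_x$ with $x\in C'$, we have $\Hom^*(E,\D_F(P,c))=0$. The functors $(\iota_!-)|_P$ and $f_!(-|_C)$ agree on projectives: both send $U_x$ to $U_{f(x)}$ if $x\in C$, and to zero otherwise. Hence $E|_P$ is a shift of $X$.
\end{proof}

To pass from $F$ to $k$, we encode an algebraic element in an exceptional module.

\begin{proposition}\label{prop:lift}
Every $X\in\D(P,c)$ has an exceptional lift.
\end{proposition}

\begin{proof}
Write $X$, up to shift, as a complex $X^0\to\dots\to X^b$ of sums of projectives $U_u$. The coefficients of its differential $\partial$ lie in a finite extension $F(\alpha)$ of degree $\delta$. By Lemma \ref{lem:liftF} we may assume that $\delta\ge2$. Let $\varphi(x,y)$ be the homogenized minimal polynomial of $\alpha$, and $S=F[x,y]/(\varphi)$. The map $x\mapsto\alpha y$ embeds $S$ in $F(\alpha)[y]$, and identifies $S_\delta$ with $F(\alpha)y^\delta$.

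Let $R$ be the directed $F$-algebra whose modules are the graded $S$-modules concentrated in degrees $0,\dots,b\delta$. Its projectives $R_i=S(-i)_{\le b\delta}$ form a full exceptional sequence $R_{b\delta},\dots,R_0$. Over $k$, let $N$ be the truncation of $(S\otimes_F k)/(x-\alpha y)$; it is one dimensional in each degree. Truncating the periodic resolution, whose maps are alternately $x-\alpha y$ and $\psi=\varphi/(x-\alpha y)$, gives a resolution of $N$ by the scalar extensions of
\[
R_{b\delta}\to R_{(b-1)\delta+1}\to\dots\to R_{\delta+1}\to R_\delta\to R_1\to R_0 .
\]
Applying $\Hom(-,N)$ gives $2b+1$ copies of $k$, with maps alternately $0$ and $\psi(\alpha,1)\neq0$. Hence $N$ is exceptional.

For an $R$-module $W$, let $\Theta(W)$ be the complex with terms $W_{i\delta}\otimes X^i$ and differential $y^\delta\partial$, whose coefficients lie in $S_\delta$. This gives a functor $\Theta\colon\D(R)\to\D_F(P,c)$ defined over $F$, and after extending scalars we have $\Theta(N)=X$. Let $\G=\langle\D_F(P,c),\D(R)\rangle$ be the gluing in which $\RHom(Y,W)=\RHom(Y,\Theta W)$ for $Y\in\D_F(P,c)$ and $W\in\D(R)$.

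The category $\G$ arises from $\D_F(P,c)$ by one-point extensions over $F$, which adjoin $R_{b\delta},\dots,R_0$ in turn. Applying Lemma \ref{lem:liftF} at each step, we obtain a fully faithful functor $\G\to\D_F(P',c')$ extending the inclusion of $\D_F(P,c)$. The last step provides an element $w\notin P$ at which the image of $R_0$ has one dimensional cohomology, while the images of the other $R_i$ vanish.

Extend scalars to $k$, and let $E$ be the image of $N$. It is exceptional, it is left orthogonal to $\D(P,c)$, and $E|_P\cong\Theta(N)=X$. Finally, $\dim H^*E(w)=1$ because $R_0$ occurs exactly once in the resolution of $N$.
\end{proof}

\begin{corollary}\label{cor:poset}
Let $\M$ have a full exceptional sequence $E_1,\dots,E_s$. There is a fully faithful functor $\M\to\D(P,c)$ such that the image of each $E_j$ has one dimensional total cohomology at some element of $P$.
\end{corollary}

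\begin{proof}
For $s=1$ take $P$ to be a point. Then use induction, Remark \ref{rem:facts}(3) and Proposition \ref{prop:lift}. Extension by zero does not change the values of the earlier objects.
\end{proof}

\section{Fractionally Calabi--Yau algebras}\label{sec:cy}

Every finite poset $P$ is a full subposet of $2^P$, so its incidence algebra is a corner of a fractionally Calabi--Yau algebra. To treat cocycles we need fractionally Calabi--Yau algebras that depend on a parameter. Let $O$ be the poset $\{u_1,u_2\}<\{v_1,v_2\}<\{w_1,w_2\}$, whose order complex is a $2$-sphere. Let $o$ be an integral cocycle generating $H^2(O;\Z)$.

\begin{lemma}\label{lem:tubular}
For $\lambda\in k\setminus\{0,1\}$, the incidence algebra of $O$ twisted by $\lambda^o$ is fractionally Calabi--Yau.
\end{lemma}

\begin{proof}
The four upper elements form a quiver of type $\widetilde A_{2,2}$. The radicals of $U_{u_1}$ and $U_{u_2}$ are simple homogeneous representations of it, whose parameters have ratio $\lambda^{\pm1}\ne1$. So the algebra is tubular of type $(2,2,2,2)$ in the sense of \cite[Chapter 5]{R}. By \cite{HR,GL} it is derived equivalent to a weighted projective line of that type, whose canonical bundle has order two.
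\end{proof}

\begin{proposition}\label{prop:split}
Suppose that $k$ has characteristic zero, and let $(P,c)$ be a twisted poset. There are a directed fractionally Calabi--Yau algebra $A$ and a fully faithful functor $\Phi\colon\D(P,c)\to\D(A)$ with the following property: for each $w\in P$ there is an indecomposable projective $A$-module $U$ with $\Hom^*(U,\Phi X)\cong H^*X(w)$ for all $X$.
\end{proposition}

\begin{proof}
Write $c=\prod_{a=1}^r\lambda_a^{c_a}$, with the $\lambda_a$ in the transcendence basis and the $c_a$ integral cocycles. Since $k^\times$ is divisible, we may extend $L\to k^\times$ to $L\otimes\Q$, and twist by cocycles with values in $L\otimes\Q$. We identify simplicial complexes with their posets of nonempty faces.

Choose $t$ larger than the dimension of the order complex $|P|$. The group $G=(\mathfrak S_t)^r$ acts on $O^{tr}$ and preserves the cocycle
\[
\omega=\prod_{a=1}^r\prod_{i=1}^t\lambda_a^{\mathrm{pr}_{a,i}^*o}.
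\]
Let $W=\sd^3(O^{tr})$. By \cite[Section III.1]{Br}, the quotient $W/G$ is a simplicial complex, the projection $\tau\mapsto\bar\tau$ is injective on each simplex, and its fibers are the orbits. The space $|W/G|$ is $(\mathrm{Sym}^tS^2)^r=(\mathbb{CP}^t)^r$. For a suitable orientation, its $a$th hyperplane class pulls back to $\sum_i\mathrm{pr}_{a,i}^*o$.

By the choice of $t$, there is a map $|P|\to(\mathbb{CP}^t)^r$ along which the hyperplane classes pull back to the classes of the $c_a$. Take a simplicial approximation $\theta\colon K\to W/G$, where $K=\sd^jP$, and form the $G$-poset
\[
Q=\{(\sigma,\tau)\in K\times W\mid\theta(\sigma)=\bar\tau\}.
\]
It has a projection $p\colon Q\to K$ and an equivariant map $q\colon Q\to W\to O^{tr}$. We denote all pullbacks of $c$ and $\omega$ by the same letters. On $Q$ these two cocycles are $G$-invariant and, by construction, cohomologous. Averaging over $G$ shows that they differ by the coboundary of an invariant cochain with values in $L\otimes\Q$. Hence $k^cQ\cong k^\omega Q$ equivariantly.

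The map $x\mapsto(\{y\le x\},q(x))$ embeds $Q$ as a full $G$-subposet of $2^Q\times O^{tr}$. So $k^cQ\rtimes G$ is a corner of
\[
A=k^\omega(2^Q\times O^{tr})\rtimes G.
\]
The algebra $k^\omega(2^Q\times O^{tr})$ has center $k$, and is a tensor product of copies of $H_2$ and of the algebras in Lemma \ref{lem:tubular}. By Lemma \ref{lem:skew}, $A$ is fractionally Calabi--Yau. It is directed, since the orbits of $G$ are antichains and the group algebras of the stabilizers are semisimple.

Now let $\sigma\in K$. An element $(\sigma',\tau')\in Q$ with $\sigma'\ge\sigma$ lies above exactly one element of the form $(\sigma,\tau)$. Therefore $p^*U_\sigma=\bigoplus_\tau U_{(\sigma,\tau)}$, where $\tau$ runs through one orbit. This is a projective module over $k^cQ\rtimes G$, and
\[
\Hom_G(p^*U_\sigma,p^*Y)=\Big(\bigoplus_\tau Y(\sigma)\Big)^G=Y(\sigma)=\Hom(U_\sigma,Y).
\]
Thus $k^cK$ is a corner of $A$, and induction is a fully faithful functor $\D(K,c)\to\D(A)$. Let $\Phi$ be its composite with the functor $\D(P,c)\to\D(K,c)$ of Lemma \ref{lem:sd}. For $w\in P$, take $U$ to be the image of $U_\sigma$ for any $\sigma\in K$ over $w$.
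\end{proof}

So far we have no control over the orthogonal complements of our embeddings. We need them to have silting objects, and this requires a further enlargement. The next lemma and proposition hold in every characteristic.

\begin{definition}
A category $\A$ with a full exceptional sequence is \emph{completable} if there is a fractionally Calabi--Yau algebra $A$ with $\D(A)=\langle\A',\N\rangle$, where $\A'\simeq\A$ and $\N$ has a full exceptional sequence.
\end{definition}

By Remark \ref{rem:facts}(1), any subsequence of a full exceptional sequence in a completable category generates a completable category.

\begin{lemma}\label{lem:twist}
Let $\A$ be completable and $X\in\A$ exceptional. Suppose that $\dim\Hom^*(U,X)=1$ for some term $U$ of a full exceptional sequence in $\A$. Then $\A[X]$ is completable.
\end{lemma}

\begin{proof}
Write $\D(A)=\langle\A,\N\rangle$ as in the definition, with $\nu^\ell\cong[m]$ and $\ell\ge3$. Let $s_0$ be a simple $H_{\ell-1}$-module, and $s_i=\nu^is_0$. Up to shift, these objects run cyclically through the $\ell-1$ simple modules and the indecomposable projective-injective module. The space $\Hom^*(s_i,s_j)$ is one dimensional if $j\equiv i$ or $j\equiv i+1$ modulo $\ell$, and zero otherwise. Hence the objects
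\[
X_i=\nu^i(X\boxtimes s_0)=\nu^iX\boxtimes s_i,\qquad 0\le i<\ell,
\]
form an exceptional cycle in $\D(A')$, where $A'=A\otimes H_{\ell-1}$. Let $T$ be its twist, and put $Y=\nu(U\boxtimes s_0)=\nu U\boxtimes s_1$. The object $U\boxtimes s_0$ is a term of a full exceptional sequence in $\D(A')$, and therefore so is $TY$.

Let $\rho\colon\D(A')\to\D(A)$ be right adjoint to $-\boxtimes s_{-1}$, so that $\rho(Z\boxtimes s)=Z\otimes\Hom^*(s_{-1},s)$. We apply it to the triangle \eqref{eq:twist}. Only $i=0$ and $i=1$ contribute to the first term. We have $\rho(Y)=0=\rho(X_1)$ and $\rho(X_0)\cong X$. Moreover,
\[
\Hom^*(X_0,Y)\cong D\Hom^*(U\boxtimes s_0,X\boxtimes s_0)
\]
is one dimensional. Consequently, $\rho(TY)$ is a shift of $X$.

Let $p_0\to p_1$ be the inclusion of the indecomposable projective $H_2$-modules. By the above, $\A\boxtimes s_{-1}\boxtimes p_0$ and $TY\boxtimes p_1$ generate a copy of $\A[X]$ in $\D(A'\otimes H_2)$. By Remark \ref{rem:facts}(2), this copy is generated by a subsequence of a full exceptional sequence.
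\end{proof}

\begin{proposition}\label{prop:complete}
Let $A$ be a directed fractionally Calabi--Yau algebra, and $E_1,\dots,E_s$ an exceptional sequence in $\D(A)$. Suppose that for each $j$ there is an indecomposable projective module $U_j$ with $\dim\Hom^*(U_j,E_j)=1$. Then $\thick(E_1,\dots,E_s)$ is completable.
\end{proposition}

\begin{proof}
Let $\G_j\subseteq\D(A\otimes H_2)$ be generated by $\D(A)\boxtimes p_0$ and $E_1\boxtimes p_1,\dots,E_j\boxtimes p_1$. We show by induction that $\G_j$ is completable. This is clear for $\G_0\simeq\D(A)$.

The functor $\varepsilon=\RHom_{H_2}(p_0,-)\colon\D(A\otimes H_2)\to\D(A)$ is right adjoint to $-\boxtimes p_0$. Since $p_1=\nu p_0$, it is also left adjoint to $-\boxtimes p_1$. Thus $\G_j=\G_{j-1}[X]$, where $X\in\G_{j-1}$ represents $\RHom(\varepsilon-,E_j)$. Evaluating on $\D(A)\boxtimes p_0$ gives $\varepsilon X\cong E_j$. Hence
\[
\Hom^*(X,X)=\Hom^*(E_j,E_j)=k,\qquad\Hom^*(U_j\boxtimes p_0,X)=\Hom^*(U_j,E_j).
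\]
Since $U_j\boxtimes p_0$ is a term of a full exceptional sequence in $\G_{j-1}$, Lemma \ref{lem:twist} shows that $\G_j$ is completable. Finally, the objects $E_j\boxtimes p_1$ form a subsequence of a full exceptional sequence in $\G_s$.
\end{proof}

Corollary \ref{cor:poset} and Propositions \ref{prop:split} and \ref{prop:complete} together give the following.

\begin{theorem}\label{thm:completable}
Over an algebraically closed field of characteristic zero, every dg enhanced triangulated category with finite dimensional $\Hom^*$ and a full exceptional sequence is completable.
\end{theorem}

\section{Higher $n$-angulations}\label{sec:main}

We now turn semiorthogonal components into corners. Until Theorem \ref{thm:main}, the characteristic of $k$ is arbitrary.

\begin{notation}
Let $A$ be an algebra of finite global dimension.

(1) A module over the repetitive algebra $\widehat A$ is a finitely supported sequence of $A$-modules $M_j$ with maps $M_j\otimes_ADA\to M_{j-1}$ whose composites vanish. An $A$-module $M$ placed in degree $j$ is denoted by $M_{(j)}$. The projective $\widehat A$-modules coincide with the injective ones, and are generated additively by modules $I_j$ with $\End(I_j)\cong A$ and exact sequences
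\begin{equation}\label{eq:proj}
0\to(DA)_{(j-1)}\to I_j\to A_{(j)}\to0.
\end{equation}

(2) By Happel's theorem \cite{Ha}, the functor $M\mapsto M_{(j)}$ induces an equivalence $h_j\colon\D(A)\to\smod\widehat A$. Tensoring complexes of projectives with \eqref{eq:proj} shows that $h_j\cong h_{j-1}\circ\nu[1]$.

(3) For $a\le b$, the modules supported in $[a,b]$ are the modules over the \emph{replicated algebra} $A_{[a,b]}$. Put $I=I_{a+1}\oplus\dots\oplus I_b$. Then $A_{(a)}\oplus I$ is a projective generator, and $I\oplus(DA)_{(b)}$ is an injective cogenerator. Since $[a,b]$ is convex, extensions between such modules are the same over $A_{[a,b]}$ as over $\widehat A$.
\end{notation}

By \cite{L}, the algebra $A_{[a,b]}$ is derived equivalent to $A\otimes H_{b-a+1}$. So it has finite global dimension, and it is fractionally Calabi--Yau if $A$ is.

\begin{lemma}\label{lem:tilting}
Let $T\in\D(A)$ be silting, and $\widehat T$ an $\widehat A$-module representing $h_0T$, supported in $[a,b]$. Then $\widehat T\oplus I$ is a tilting object in $\D(A_{[a,b]})$. Moreover, the canonical functor $\D(A_{[a,b]})/\thick(I)\to\smod\widehat A$ is an equivalence.
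\end{lemma}

\begin{proof}
By \eqref{eq:proj} and induction on $j$, the category $\D(A_{[a,b]})$ is generated by $I$ and the copy of $\D(A)$ in degree $a$. There are no morphisms from $\thick(I)$ to that copy. So the Verdier quotient is identified with that copy, on which the canonical functor is the equivalence $h_a$. As $T$ generates $\D(A)$, it follows that $\widehat T\oplus I$ generates $\D(A_{[a,b]})$. Finally, $I$ is projective and injective, and $\Ext^i(\widehat T,\widehat T)=\Hom(T,T[i])=0$ for $i>0$.
\end{proof}

We apply this lemma twice: first to turn a complex into a module, and then to turn the module into a projective one.

\begin{proposition}\label{prop:corner}
If $\D(R)$ is completable, for an algebra $R$ of finite global dimension, then $R$ is a corner of a fractionally Calabi--Yau algebra.
\end{proposition}

\begin{proof}
Write $\D(A)=\langle\M,\N\rangle$ as in the definition, and let $M\in\M$ correspond to $R$. By Remark \ref{rem:facts}(4), there is a silting object $N$ of $\N$ such that $M\oplus N$ is silting. Lemma \ref{lem:tilting} gives a tilting object $\widehat M\oplus\widehat N\oplus I$ over a replicated algebra of $A$. Its endomorphism algebra $\Gamma$ is fractionally Calabi--Yau. Consider the Verdier quotient functor
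\[
\pi\colon\D(\Gamma)\simeq\D(A_{[a,b]})\to\D(A)\to\D(A)/\N\simeq\M .
\]
It takes $\Gamma$ to $M$. Its kernel is generated by the projective $\Gamma$-module $N'$ corresponding to $\widehat N\oplus I$.

Cohomological functors of finite type on $\D(\Gamma)$ are representable \cite{BK}, so $\pi$ has a right adjoint $\pi_*$. This adjoint is fully faithful, and $\D(\Gamma)=\langle\pi_*\M,\thick(N')\rangle$. The object $M'=\pi_*M$ satisfies
\[
H^i(M')=\Hom(\Gamma,\pi_*M[i])=\Hom(M,M[i])=0\qquad\text{for }i\ne0 .
\]
Thus $M'$ is a $\Gamma$-module with $\End_\Gamma(M')\cong R$. By Remark \ref{rem:facts}(4) again, $M'\oplus N'[j]$ is silting for $j\gg0$.

Apply Lemma \ref{lem:tilting} to this silting object, representing its first summand by the module $M'_{(0)}$. We obtain a tilting object over a replicated algebra of $\Gamma$ which has $M'_{(0)}$ as a summand. Its endomorphism algebra is fractionally Calabi--Yau, and has $\End(M'_{(0)})\cong R$ as a corner.
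\end{proof}

The remaining step is a variant of the results on replicated algebras in \cite{CDIM2,X}. We include the short proof.

\begin{proposition}\label{prop:drf}
Let $A$ be fractionally Calabi--Yau with $\nu^\ell\cong[m]$ and $\ell\ge3$, and put $d=\ell+m-2$. Then $\Lambda=A_{[1,\ell-1]}$ is $d$-representation finite of global dimension $d$. Moreover, $A$ is a corner of $\Lambda$, and is the endomorphism algebra of an object in a finite algebraic $(d+2)$-angulated category.
\end{proposition}

\begin{proof}
Put $J=(DA)_{(\ell-1)}$, so that $\Lambda=A_{(1)}\oplus I$ and $D\Lambda=I\oplus J$. In $\smod\widehat A$ we have
\[
J=h_{\ell-1}(\nu A)\cong h_1(\nu^{\ell-1}A[\ell-2])\cong h_1(\nu^{-1}A[d]).
\]
For a projective $A$-module $U$ and $i>0$, it follows that
\[
\Ext^i_\Lambda(J,U_{(1)})\cong\Hom(A,\nu U[i-d])\cong D\Hom(U,A[d-i]),
\]
naturally in $U$. Furthermore, $\Ext^i_\Lambda(J,I)=0$ for $i>0$, and $\Hom_\Lambda(J,\Lambda)=0$ because the socle of $\Lambda$ lies in degrees at most $\ell-2$. Hence $\RHom_\Lambda(J,\Lambda)$ is concentrated in degree $d$, and $\nu_\Lambda J\cong A_{(1)}[d]$.

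The global dimension of $\Lambda$ is finite, so it equals the projective dimension of $D\Lambda$, which is $d$. With $\nu_d=\nu_\Lambda[-d]$, we have shown that $D\Lambda\in\add(\Lambda\oplus\nu_d^{-1}\Lambda)$. By \cite[Theorem 3.1]{IO2}, an algebra of global dimension at most $d$ is $d$-representation finite if and only if $D\Lambda\in\add\{\nu_d^i\Lambda\mid i\in\Z\}$. This proves the first claim. The algebra $A\cong\End_\Lambda(I_2)$ is a corner of $\Lambda$.

The image of $\Lambda$ in Amiot's $d$-cluster category is a $d$-cluster tilting object whose additive closure is stable under $[d]$, by \cite{A2,IO2}. This additive closure is a finite $(d+2)$-angulated category by \cite{GKO}, and it is algebraic by \cite[Section 6.5]{J}. In it, the endomorphism algebra of $I_2$ is $\bigoplus_{i\in\Z}\Hom_{\D(\Lambda)}(I_2,\nu_d^iI_2)$. Since $I_2$ is injective, $\nu_d^{-i}I_2$ lies in cohomological degrees at most $-d$ for all $i>0$. It therefore admits no nonzero morphism to or from the projective module $I_2$. Only the term with $i=0$ remains, and this term is $A$.
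\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $B$ be a finite dimensional algebra over an algebraically closed field of characteristic zero.

(1) $B$ is a corner of a fractionally Calabi--Yau algebra.

(2) For infinitely many $d$, the algebra $B$ is a corner of a $d$-representation finite algebra of global dimension $d$.

(3) There is an integer $n_0\ge3$ such that, for every positive multiple $n$ of $n_0$, the algebra $B$ is the endomorphism algebra of an object in a finite algebraic $n$-angulated category.
\end{theorem}

\begin{proof}
Let $\mathfrak r$ be the radical of $B$ and $s$ its Loewy length. Then $B$ is a corner of $R=\End_B(\bigoplus_{i=1}^sB/\mathfrak r^i)$, and $R$ is quasi-hereditary by \cite{DR}. Its standard modules form a full exceptional sequence in $\D(R)$. Theorem \ref{thm:completable} and Proposition \ref{prop:corner} now give (1). Parts (2) and (3) follow from Proposition \ref{prop:drf}, applied to the multiples of one pair $(\ell,m)$ with $\ell\ge3$. We may take $n_0=\ell+m$.
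\end{proof}

\section{Consequences and examples}\label{sec:further}

The tubular algebras were needed only for transcendental structure constants. Without them we obtain a characterization of the algebras defined over number fields.

\begin{corollary}\label{cor:Qbar}
For $B$ as in Theorem \ref{thm:main}, the following are equivalent.

(1) $B$ is defined over $\overline\Q$.

(2) $B$ is a corner of an algebra derived equivalent to a tensor product of path algebras of Dynkin type $A$.
\end{corollary}

\begin{proof}
Assume (1). It suffices to treat $k=\overline\Q$ and extend scalars. Then $L$ is trivial, and in Proposition \ref{prop:split} we may take $A$ to be the incidence algebra of $2^P$. The proofs of Lemma \ref{lem:twist} and Proposition \ref{prop:corner} change the ambient algebra only by tensoring with algebras $H_r$ and by derived equivalences. This gives (2).

Assume (2). Then $B\cong\End(Z)$ for a bounded complex $Z$ of projectives over an algebra defined over $\Q$, and $\Hom(Z,Z[1])=0$. The differentials on the terms of $Z$ form an affine scheme defined over $\overline\Q$, on which the automorphisms of the terms act. Its tangent space at $Z$, modulo that of the orbit, is $\Hom(Z,Z[1])$. So the orbit is open, and contains a $\overline\Q$-point.
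\end{proof}

The trivial extension $A\ltimes DA$ of a fractionally Calabi--Yau algebra is periodic \cite{CDIM1}, and $e(A\ltimes DA)e$ is the trivial extension of $eAe$. Hence we also get the following.

\begin{corollary}
For $B$ as in Theorem \ref{thm:main}, the trivial extension $B\ltimes DB$ is a corner of a periodic symmetric algebra.
\end{corollary}

Characteristic zero was used only in Section \ref{sec:posets}, Lemma \ref{lem:skew} and Proposition \ref{prop:split}. These can be bypassed for exceptional sequences of length two.

\begin{proposition}\label{prop:charp}
The conclusions of Theorem \ref{thm:main} hold over every algebraically closed field when $B$ is local with radical square zero.
\end{proposition}

\begin{proof}
We may assume that $B\ne k$. The algebra $R=\End_B(B\oplus k)$ has two standard modules, so $\D(R)\simeq\D(k)[X]$ for a graded vector space $X$. Up to shift, $X$ is the reduced cohomology of a wedge of spheres $Y$. Steps 2 and 3 of the proof of Lemma \ref{lem:liftF}, with $P$ and $C$ single points and with this $Y$, work over $k$ and involve no cocycle. They embed $\D(R)$ in the derived category of a poset $P'$, in such a way that both standard modules have one dimensional cohomology at some element. Embed $P'$ in $2^{P'}$, and apply Propositions \ref{prop:complete}, \ref{prop:corner} and \ref{prop:drf}.
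\end{proof}

\begin{example}
Let $B=k[x]/(x^2)$, one of the rings studied in \cite{BJT}. By Proposition \ref{prop:charp}, there is a $d$-representation finite algebra with an indecomposable projective module whose endomorphism algebra is $B$. Its quiver must contain an oriented cycle. So the acyclicity question of \cite{HIO} has a negative answer for $d$-representation finite algebras, in every characteristic.
\end{example}

\begin{remark}
(1) In Theorem \ref{thm:main}(2), the integer $d$ must depend on $B$. If $B$ is a corner of an algebra $\Lambda$ of global dimension $d$, then $\D(B)$ is a Verdier quotient of $\D(\Lambda)$, and so has dimension at most $d$ in the sense of \cite{Ro2}. The derived categories of exterior algebras have unbounded dimension \cite{Ro1}.

(2) We do not know whether Theorem \ref{thm:main} holds for all algebras in positive characteristic.
\end{remark}

\end{document}
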